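\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\disk}{disk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\TV}{TV}

\title{Tight Smoothed Analysis of the Art Gallery Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Art Gallery Problem asks for a smallest set of guards that together see all of a polygon $P\subset[0,L]^2$ with $n$ vertices. Optimal guards may need irrational coordinates. Dobbins, Holmsen and Miltzow showed that this is atypical. After a small random perturbation of magnitude $\delta$, an expected $O(\log(nL/\delta))$ bits per guard suffice under Minkowski-Inflation, Edge-Inflation and Edge-Perturbation. Under Vertex-Perturbation their bound is $O(\log(nL/(\delta\beta)))$, where $\beta$ measures the sharpest angle of $P$.

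We prove that the optimal bound in all four models is
\[ \Theta(\log(L/\delta)), \]
with no dependence on $n$ or $\beta$. For the two inflations we determine the number of bits up to an additive constant, and for the other two models up to an additive $O(\log n)$. The lower bounds hold for every encoding of points.

For perturbations of the vertices we then remove the assumption that $\delta$ is small, so the boundary may cross itself. The optimal bound becomes $\Theta(\log(nL/\delta))$, and the upper bound covers Gaussian and correlated noise. Moreover, with high probability one guard set stays optimal when all vertices and guards are moved by an inverse polynomial distance. This gives the same bound, with high probability, for discrete noise on a Turing Machine.
\end{abstract}

\section{Introduction}

\paragraph{Definition of the Art Gallery Problem}
Two points of a region $Q\subset\R^2$ \emph{see} each other if the segment between them lies in $Q$. A set $G\subseteq Q$ \emph{guards} $Q$ if every point of $Q$ sees a point of $G$. We write $\opt(Q)$ for the least size of such a set. Our subject is the number of bits needed to write down a guard set of this size.

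\subsection{Brief history of the Art Gallery Problem}

In the worst case, rational coordinates do not suffice. Abrahamsen, Adamaszek and Miltzow found a polygon with integer vertices whose three optimal guards cannot all be rational~\cite{AAM17}, and Meijer and Miltzow did the same with two guards~\cite{MM}. The decision problem is $\exists\R$-complete~\cite{AAM22}, so it is not in NP unless $\mathrm{NP}=\exists\R$.

Positive results relax the problem or restrict the input. Efrat and Har-Peled approximate the best guard set on a grid~\cite{EH}. Bonnet and Miltzow showed that, under general position assumptions, a fine grid loses only a constant factor~\cite{BM}. Hengeveld and Miltzow solve the problem exactly, without algebraic methods, for simple polygons that are \emph{vision-stable}, meaning that slightly stronger and slightly weaker guards give the same optimum~\cite{HM}. Guard sets that tolerate imprecise positions or imprecise vertices were proposed by Dobbins, Kleist, Miltzow and Rz\k{a}\.zewski~\cite{DKMR}. A related notion was studied by Das, Filtser, Katz and Mitchell~\cite{DFKM}.

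\subsection{Smoothed Analysis}

In the Smoothed Analysis of Spielman and Teng~\cite{ST}, an adversary picks an instance, the instance is perturbed at random, and one bounds the expected cost. The closest work to ours is that of Dobbins, Holmsen and Miltzow~\cite{DHM}, who took the number of bits per guard as the cost. For the four models defined below, their main theorem gives the bounds
\[
\textbf{(a),(b),(c)}\ \ O\Big(\log\frac{nL}{\delta}\Big),\qquad
\textbf{(d)}\ \ O\Big(\log\frac{nL}{\delta\beta}\Big),
\]
where $8\beta$ is the smallest interior or exterior angle of $P$. They assume that every outcome is a polygon and that no angle changes by more than a factor of two. They expect Gaussian noise to behave in the same way, but do not prove it. Erickson, van der Hoog and Miltzow extended the bound for Edge-Inflation to a class of resource augmentation problems~\cite{EHM}. We know of no better upper bound in any of the four models, and of no lower bound.

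\subsection{Definitions}

A \emph{polygon} is a compact set that is the closure of its interior and is bounded by finitely many disjoint simple closed polygonal curves. Holes and several components are allowed. We direct the edges so that the polygon lies on their left. The vertices of a polygon guard it, as any triangulation shows.

Throughout, $P\subset[0,L]^2$ is a polygon with $n$ vertices, $\disk(r)$ is the closed disk of radius $r$ around the origin, and
\[ \Lambda=L/\delta. \]
We assume $\Lambda\ge2$, enlarging $L$ if necessary.

\paragraph{Models of perturbation}
The four models of~\cite{DHM} are as follows.
\begin{itemize}
\item[\bf(a)] \emph{Minkowski-Inflation} gives $P_t=P\oplus\disk(t)$, with $t$ uniform in $[0,\delta]$.
\item[\bf(b)] \emph{Edge-Inflation} gives the polygon $P_t$ obtained by shifting the line of every edge outwards by the same $t$, uniform in $[0,\delta]$.
\item[\bf(c)] \emph{Edge-Perturbation} shifts the line of the $i$-th edge outwards by $x_i$, with $x$ uniform in $[-\delta,\delta]^n$.
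\item[\bf(d)] \emph{Vertex-Perturbation} adds to each vertex an independent uniform vector from $\disk(\delta)$.
\end{itemize}
In (b), (c) and (d) we call $\delta$ \emph{small} for $P$ if every possible outcome is a polygon with $n$ distinct vertices and lies in $\disk(5L)$. In (a) every $\delta$ counts as small.

The containment in $\disk(5L)$ is automatic in (c) and (d), see Lemma~\ref{lem:packing}. In (b) it prevents the tip of a thin spike from moving very far, and it is used tacitly in~\cite{DHM}, where the coordinates of the guards are bounded by $L$. If $P$ has integer vertices and $\delta\le1$, it can be ensured by replacing $L$ with $O(L^2)$, which changes $\log\Lambda$ only by a constant factor.

\paragraph{Bits per guard}
An \emph{encoding} is a map from binary strings to points of the plane. It may depend on $n$, $L$ and $\delta$, but not on the polygon. Let $B(Q)$ be the least $b$ such that $Q$ has an optimal guard set in which every guard has a code of length at most $b$.

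All upper bounds use the following binary encoding. For $i,j\ge0$, the string $1^i0$ followed by two signed $(i+j)$-bit integers $y_1,y_2$ denotes the point $2^{-j}L\,(y_1,y_2)$. Its length is $3i+2j+3$. If $L$ is an integer and $\delta\le1$, writing this point as two fractions takes $O(i+j+\log\Lambda)$ bits. So our asymptotic bounds also hold for that way of counting.

\paragraph{Smooth noise}
Fix the cyclic orders of the vertices of $P$. Any $X=(v_1,\dots,v_n)\in(\R^2)^n$ then describes closed polygonal curves, which may cross. The \emph{gallery} $Q(X)$ is the closure of the set of points with positive total winding number. This is a standard rule in polygon offsetting~\cite{CM}. If the curves bound a polygon on their left, then $Q(X)$ is that polygon.

Write $\TV$ for total variation distance. A random $X$ is \emph{$\delta$-smooth} if, for every $i$ and every $h\in\R^2$, adding $h$ to $v_i$ changes the law of $X$ by at most $|h|/\delta$ in $\TV$. Examples arise by adding to each vertex of $P$ an independent vector that is uniform in $\disk(\delta)$, uniform in $[-\delta,\delta]^2$, or Gaussian with covariance $\delta^2I$. In these examples $\E|v_i|\le3L$. The vertices need not be independent: adding any random vector of $(\R^2)^n$ that is independent of $X$ preserves smoothness.

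\subsection{Results}

Our main theorem removes $n$ and $\beta$ from the bounds of~\cite{DHM} and makes the constants explicit.

\begin{restatable}[Bit-complexity]{theorem}{ThmBits}\label{thm:bits}
If $\delta$ is small for $P$, then the expected number of bits per guard is $O(\log\Lambda)$ in all four models. Up to an additive absolute constant, it is at most
\[
\textbf{(a),(b)}\ \ 2\log\Lambda+2\log\min\{n,\Lambda^2\},\qquad
\textbf{(c)}\ \ 2\log\Lambda+4\log n,\qquad
\textbf{(d)}\ \ 4\log\Lambda+6\log n.
\]
\end{restatable}

In (c) and (d), the step from the explicit bounds to $O(\log\Lambda)$ is a simple packing argument: smallness forces $n=O(\Lambda^2)$. This also shows how restrictive smallness is. The next theorem does without it.

\begin{restatable}[Arbitrary Magnitude]{theorem}{ThmAny}\label{thm:any}
Let $X$ be $\delta$-smooth with $\E|v_i|\le3L$ for all $i$. Then
\[ \E\,B(Q(X))\le 4\log\Lambda+O(\log n). \]
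For every $0<p<1$ we have $B(Q(X))=O(\log(n\Lambda/p))$ with probability at least $1-p$.
\end{restatable}

One may prefer to discard outcomes that cross themselves. Then $n$ drops out again.

\begin{corollary}[Resampling]\label{cor:resample}
Perturb the vertices of $P$ by independent uniform or Gaussian noise as above. Suppose that with probability $q>0$ the resulting curves bound a polygon on their left. Conditioned on this event, the expected number of bits per guard is $O(\log(\Lambda/q))$.
\end{corollary}

Logarithmic precision suffices for the input as well as for the guards.

\begin{restatable}[Stability]{theorem}{ThmStable}\label{thm:stable}
Let $X$ be as in Theorem~\ref{thm:any}, let $0<p<1$, and let $\rho=L\,(p/(n\Lambda))^{C}$ for a suitable absolute constant $C$. With probability at least $1-p$ there is a set $G$ with the following property. Whenever $X'$ and $G'$ arise from $X$ and $G$ by moving every point by at most $\rho$, the set $G'$ is an optimal guard set of $Q(X')$.
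\end{restatable}

In~\cite{DHM}, discrete noise is analyzed only for Edge-Inflation. Stability gives a discrete Vertex-Perturbation.

\begin{corollary}[Discrete Noise]\label{cor:discrete}
Add to each vertex of $P$ an independent uniform vector from $\frac{\delta}{K}\{-K,\dots,K\}^2$, where $K\ge(n\Lambda/p)^C$. With probability at least $1-p$, the gallery has an optimal guard set with $O(\log(n\Lambda/p))$ bits per guard.
\end{corollary}

If $P$, $L$ and $\delta$ are rational, then so are the perturbed vertices and these guards. A Turing Machine can therefore check the guard set in polynomial time, by taking the union of the visibility regions.

Finally, we show that the bounds are tight.

\begin{restatable}[Lower Bounds]{theorem}{ThmLower}\label{thm:lower}
Let $n$ and $\Lambda$ exceed suitable absolute constants, and fix any encoding. In each model there is a simple polygon $P\subset[0,L]^2$ with at most $n$ vertices, for which $\delta$ is small and the expected number of bits per guard is, up to an additive absolute constant, at least
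\[
\textbf{(a),(b)}\ \ 2\log\Lambda+2\log\min\{n,\Lambda^2\},\qquad
\textbf{(c)}\ \ 2\log\Lambda+2\log\min\{n,\Lambda\},\qquad
\textbf{(d)}\ \ 4\log\Lambda.
\]
If $\delta$ is not required to be small, there is such a polygon for which the gallery of a Vertex-Perturbation needs $\Omega(\log(n\Lambda))$ bits per guard in expectation.
\end{restatable}

\paragraph{Notation}
Logarithms are binary, and $\log^+x=\max\{0,\log x\}$. All hidden constants are absolute.

\section{Preliminaries}

We build on two ideas from~\cite{DHM}: inflation gives the guards room to move, and the optimum changes only a few times along an inflation. We prove both in the form that we need.

A guard set is \emph{$r$-robust} for $Q$ if it still guards $Q$ whenever each guard is moved by at most $r$. An \emph{inflation} is a family $(Q_t)$, indexed by an interval, of one of two kinds. Either $Q_t=P\oplus\disk(t)$, or the $Q_t$ are polygons whose edges all move outwards at unit speed and keep positive length.

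\begin{lemma}[Fixed Inflation]\label{lem:inflate}
Let $Q_t$ and $Q_{t+s}$, with $s>0$, belong to an inflation. If $G$ guards $Q_t$, then $G$ is $s$-robust for $Q_{t+s}$.
\end{lemma}
\begin{proof}
It suffices to find for each $x\in Q_{t+s}$ a guard $g$ and a convex subset of $Q_{t+s}$ that contains both $x$ and $g+\disk(s)$. Suppose first that $x\in y+\disk(s)$ for some $y\in Q_t$. Choose $g$ that sees $y$, and take the set $gy\oplus\disk(s)$. This settles inflations of the first kind.

For the second kind, note that robustness adds up over consecutive steps. By compactness we may thus assume that $s$ is tiny compared to all distances and angles of $Q_t$. Then $Q_{t+s}$ is the union of $Q_t\oplus\disk(s)$ and one triangle $T_v$ for each convex vertex $v$. The corners of $T_v$ are the new vertex $v'$ and the points $v+s\nu$ and $v+s\nu'$, where $\nu,\nu'$ are the outer unit normals at $v$.

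Let $x\in T_v$, and let $g$ see $v$. Then $g$ lies on the inner side of both edges at $v$. So the two shifted lines support $S=gv\oplus\disk(s)$ at $v+s\nu$ and $v+s\nu'$. Hence $S\cup T_v$ is the convex hull of $S$ and $v'$, and we take this set.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
If $Q\subseteq\disk(R)$ has an $r$-robust optimal guard set, then
\[ B(Q)\le2\log^+(L/r)+3\log^+(R/L)+O(1). \]
\end{lemma}
\begin{proof}
Take the least $i,j\ge0$ with $2^iL>R$ and $2^{-j}L\le r$. Round each guard to the grid $2^{-j}L\,\Z^2$.
\end{proof}

Consider an inflation with $\opt(Q_t)\le k$ throughout. By Lemma~\ref{lem:inflate}, $\opt(Q_t)$ is non-increasing. So the parameter interval splits into at most $k+1$ intervals on which it is constant. We call their at most $k+2$ endpoints the \emph{breakpoints}.

Let $d$ be the distance from $t$ to the nearest breakpoint. For $r<d$, an optimal guard set of $Q_{t-r}$ is an $r$-robust optimal guard set of $Q_t$. If $Q_t\subseteq\disk(R)$, we conclude that
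\begin{equation}\label{eq:bits}
B(Q_t)\le2\log^+(L/d)+3\log^+(R/L)+O(1).
\end{equation}

The following lemma bounds $d$ from below in all our models. The breakpoints to which we apply it are measurable, because each condition $\opt\le k$ is semialgebraic in the vertices.

\begin{lemma}[Avoiding Breakpoints]\label{lem:avoid}
Let $(Y,t)$ be random with $t\in\R$, and suppose that $\TV((Y,t),(Y,t+s))\le cs$ for all $s>0$. If $b_1,\dots,b_m$ are measurable functions of $Y$, then $\Pr[\min_j|t-b_j|<s]\le2mcs$.
\end{lemma}
\begin{proof}
For each $j$ we have $\Pr[|t-b_j|<s]\le\Pr[t\le b_j+s]-\Pr[t+2s\le b_j+s]\le2cs$.
\end{proof}

Integrating the tail gives, for $Z\ge0$ and $A\ge1$,
\begin{equation}\label{eq:log}
\Pr[Z<\varepsilon]\le A\varepsilon\ \text{ for all }\varepsilon>0
\quad\Longrightarrow\quad \E\log^+(1/Z)\le\log A+2.
\end{equation}

\section{Expected Number of Bits}\label{sec:bits}

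We prove the main theorem one model at a time.

\ThmBits*

\begin{proof}[Proof of the bound for (a) and (b)]
Apply Lemma~\ref{lem:avoid} with $c=1/\delta$ and $m\le n+2$. It gives $\Pr[d<\varepsilon L]=O(n\Lambda\varepsilon)$. By \eqref{eq:bits} and \eqref{eq:log}, $\E B\le2\log(n\Lambda)+O(1)$.

For the other bound, observe that the vertices of $P$ form a $t$-robust guard set of $P_t$. Rounding them to $t\Z^2$ shows that $\opt(P_t)\le(L/t+2)^2$. Now condition on $t\in(2^{-j}\delta,2^{1-j}\delta]$, which has probability $2^{-j}$ for $j\ge1$. On this interval we have $c=2^j/\delta$ and $m=O(4^j\Lambda^2)$, so $\Pr[d<\varepsilon L]=O(8^j\Lambda^3\varepsilon)$. The conditional expectation of $B$ is at most $6\log\Lambda+6j+O(1)$. Averaging over $j$ gives $\E B\le6\log\Lambda+O(1)$.
\end{proof}

\begin{lemma}[Packing]\label{lem:packing}
In (c) and (d), suppose that every outcome is a polygon with $n$ distinct vertices. Then $n\le3(\Lambda+1)^2$, and every outcome lies in $\disk(5L)$.
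\end{lemma}
\begin{proof}
In both models, two non-adjacent vertices can simultaneously be moved by any vectors of length at most $\delta$. They cannot be made to coincide, so their distance exceeds $2\delta$. Hence a square of side $\delta$ contains at most three vertices of $P$, which gives the first claim.

The second claim is clear in (d). In (c), let $\alpha$ be the angle at a vertex $v$. Shifting one edge at $v$ by $\pm\delta$ moves $v$ along the other edge by $\pm\delta/|\sin\alpha|$. That edge cannot collapse, so $\delta/|\sin\alpha|<\sqrt2L$. Thus no outcome moves $v$ by more than $2\sqrt2L$.
\end{proof}

\begin{proof}[Proof of the bound for (c)]
Let $t=x_1$ and $Y=(x_i-x_1)_i$. For fixed $Y$, the possible values of $t$ form an interval, and the corresponding outcomes form an inflation. It has at most $n+2$ breakpoints. Adding $s$ to $t$ adds $s$ to every $x_i$, which changes the law by at most $ns/(2\delta)$. So $\Pr[d<\varepsilon L]=O(n^2\Lambda\varepsilon)$, and $\E B\le2\log(n^2\Lambda)+O(1)$.
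\end{proof}

For (d) we pass from vertices to lines. Indices $i\pm1$ refer to the cycle that contains $i$. Edge $i$ runs from $v_i$ to $v_{i+1}$. It has length $\lambda_i$, direction $u_i=(\cos\theta_i,\sin\theta_i)$ and right normal $\nu_i=(\sin\theta_i,-\cos\theta_i)$, and it lies on the line
\[ \ell_i=\{z:\nu_i\cdot z=a_i\}. \]
Let $\alpha_i\in(0,2\pi)$ be the angle at $v_i$ on the left of the curve. It depends only on $\theta$.

Fix $\theta$ such that no two lines are parallel. Then $v_i=\ell_{i-1}\cap\ell_i$ and $\lambda_i=u_i\cdot(v_{i+1}-v_i)$ are linear functions of $a\in\R^n$. The vectors $a$ that come from a configuration $X$ are those with all $\lambda_i>0$. We call $\{(\theta,a+t\mathbf1):t\in\R\}$ the \emph{inflation line} of $X$. Along it, $v_i$ moves with speed $1/\sin(\alpha_i/2)$.

This motion does not preserve volume in $(\R^2)^n$, a point that the change of variables in~\cite{DHM} leaves untreated. Its speed is also unbounded. We compute the Jacobian, and we slow the motion down by the factor
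\[ \gamma=\min_i\sin(\alpha_i/2), \]
which is constant on each inflation line.

\begin{lemma}[Almost Invariance]\label{lem:invariance}
If $X$ is $\delta$-smooth, then $X$ has a density, and for all $s>0$,
\[ \TV\big((\theta,a),(\theta,a+s\gamma\mathbf1)\big)\le6ns/\delta. \]
\end{lemma}
\begin{proof}
Let $Z$ be an independent standard Gaussian vector. Then $X+\varepsilon Z$ is $\delta$-smooth, has a smooth density, and is within $O(n\varepsilon/\delta)$ of $X$ in $\TV$. So $X$ has a density $f$, and it suffices to treat the case where $f$ is smooth.

Write $\nabla_i$ for the gradient with respect to $v_i$. By $\delta$-smoothness and Fatou's lemma, each partial derivative of $f$ has $L^1$-norm at most $2/\delta$. Hence $\int|\nabla_if|\le4/\delta$.

Next fix all vertices but $v_{i+1}$, and use polar coordinates $(\lambda_i,\theta_i)$ around $v_i$. On almost every ray, $f(\lambda)\le\int_\lambda^\infty|\partial_\lambda f|$. Therefore $\int_0^\infty f\,d\lambda\le\int_0^\infty\lambda|\partial_\lambda f|\,d\lambda$. Integrating over $\theta_i$ and the other vertices gives Hardy's inequality
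\[ \int f/\lambda_i\le\int|\nabla_{i+1}f|\le4/\delta. \]

For the Jacobian, differentiate $\nu_i\cdot v_i=a_i=\nu_i\cdot v_{i+1}$ to get
\[
\nu_i\cdot dv_i=da_i-(u_i\cdot v_i)\,d\theta_i,\qquad
\nu_i\cdot dv_{i+1}=da_i-(u_i\cdot v_{i+1})\,d\theta_i.
\]
The two right-hand sides have wedge product $\pm\lambda_i\,d\theta_i\wedge da_i$. Among the left-hand sides, $\nu_{i-1}\cdot dv_i$ and $\nu_i\cdot dv_i$ have wedge product $\pm\sin\alpha_i$ times the area form of $v_i$. Multiplying all $2n$ equations shows that $(\theta,a)$ has density
\[ g=fJ,\qquad J=\prod_i\frac{\max\{\lambda_i,0\}}{|\sin\alpha_i|}. \]

For fixed $\theta$, the function $g$ is locally Lipschitz in $a$. Put $D=\gamma\sum_i\partial/\partial a_i$. By the choice of $\gamma$ we have $|Dv_i|\le1$, and thus $|D\lambda_i|\le2$. Changing variables back to $X$, we obtain
\[
\int|Dg|\,d\theta\,da\le\sum_i\int\Big(|\nabla_if|+\frac{2f}{\lambda_i}\Big)\,dX\le\frac{12n}{\delta}.
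\]
The distance in the lemma is at most $\frac s2\int|Dg|$.
\end{proof}

\begin{lemma}[Avoiding Lines]\label{lem:strip}
Let $X$ be $\delta$-smooth, and let $\ell$ be a line determined by the vertices other than $v_i$. Then $\Pr[\dist(v_i,\ell)<\varepsilon\delta]\le6\varepsilon$.
\end{lemma}
\begin{proof}
In this event, the horizontal or the vertical distance from $v_i$ to $\ell$ is less than $\sqrt2\varepsilon\delta$. Apply Lemma~\ref{lem:avoid} with $m=1$ to each of the two coordinates of $v_i$.
\end{proof}

We now estimate the terms in \eqref{eq:bits} for any $\delta$-smooth $X$. Suppose that almost every inflation line carries at most $m$ breakpoints, and let $d$ be the distance in $t$ from $X$ to the nearest one. Apply Lemmas~\ref{lem:avoid} and~\ref{lem:invariance} with $Y=(\theta,(a_i-a_1)_i)$ and with $a_1/\gamma$ as the real variable. This gives
\begin{equation}\label{eq:d}
\Pr[d<\varepsilon\gamma\delta]\le12nm\varepsilon.
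\end{equation}
Let $R=\max_i|v_i|$ and $h=\min_i\dist(v_{i+1},\ell_{i-1})$. Since $\sin(\alpha_i/2)\ge|\sin\alpha_i|/2$ and $\lambda_i\le2R$, we have, using Lemma~\ref{lem:strip},
\begin{equation}\label{eq:h}
\gamma\ge\frac{h}{4R},\qquad\Pr[h<\varepsilon\delta]\le6n\varepsilon.
\end{equation}
In particular,
\[ \frac Ld\le4\Lambda^2\cdot\frac{\gamma\delta}{d}\cdot\frac\delta h\cdot\frac RL. \]
Whenever \eqref{eq:bits} applies, it follows from \eqref{eq:log} that
\begin{equation}\label{eq:master}
\E B\le4\log\Lambda+2\log(n^2m)+5\,\E\log^+(R/L)+O(1).
\end{equation}

\begin{proof}[Proof of the bound for (d)]
An inflation line is a straight line in $(\R^2)^n$, and the support of $X$ is convex. So the two meet in an interval. All outcomes on this interval are polygons, and they form an inflation. Thus \eqref{eq:master} holds with $m=n+2$ and $R\le5L$.
\end{proof}

By Lemma~\ref{lem:packing}, the bounds for (c) and (d) are $O(\log\Lambda)$. This completes the proof of Theorem~\ref{thm:bits}.

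\section{Perturbations of Arbitrary Magnitude}\label{sec:any}

Once the curves cross, the gallery can change its topology along an inflation line. We show that this happens only polynomially often.

\ThmAny*

\begin{proof}
Almost surely no two of the lines $\ell_i$ are parallel. Fix an inflation line with this property. Three lines $\ell_i,\ell_j,\ell_k$ are concurrent exactly when the determinant with rows $(\nu_i,a_i+t)$, $(\nu_j,a_j+t)$, $(\nu_k,a_k+t)$ vanishes. This determinant is affine in $t$. Its slope is not zero, because three distinct points of the unit circle are not collinear. So at most $\binom n3$ values of $t$ produce a concurrency.

These values cut the inflation line into open intervals. On each of them the line arrangement is simple and has a fixed combinatorial type, and each $\lambda_i$ has a fixed sign. Almost surely $X$ lies in an interval on which all $\lambda_i$ are positive. On such an interval the winding number of each cell is constant, so the gallery always consists of the same cells.

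Around a crossing of two edges, the winding numbers are $w,w+1,w+2,w+1$ in cyclic order. The gallery therefore never touches itself at a crossing, and it is a polygon. The winding number is larger on the left of an edge than on the right. Hence each edge of the gallery lies on some $\ell_i$ and has outer normal $\nu_i$. So the galleries on the interval form an inflation. One guard per cell suffices, which gives $\opt\le n^2$.

In total there are $m=O(n^5)$ breakpoints on the inflation line. The gallery lies in $\disk(R)$, and $\E R\le3nL$. Thus $\E\log^+(R/L)=O(\log n)$, and \eqref{eq:master} gives the bound on the expectation. The tail bound follows from \eqref{eq:bits}, \eqref{eq:d}, \eqref{eq:h} and Markov's inequality for $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:resample}]
Apply the tail bound with $pq$ in place of $p$ and integrate. The conditional expectation is $O(\log(n\Lambda/q))$. It remains to show that $n=O(\Lambda^4+\log(1/q))$.

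Choose at least $n/3$ pairwise disjoint edges of $P$. Classify them by the cells that contain their two endpoints, in a grid of width $\delta/100$. There are $O(\Lambda^4)$ classes, so all but $O(\Lambda^4)$ of the edges can be paired within their classes.

Consider a pair, and choose coordinates in which one of its edges runs from $(0,0)$ to $(y,0)$ with $y>0$. With probability at least some absolute constant $c>0$, the following happens. The endpoints of the first edge land within $\delta/10$ of $(-\frac\delta2,\frac\delta2)$ and $(y+\frac\delta2,-\frac\delta2)$, and those of the second land within $\delta/10$ of $(-\frac\delta2,-\frac\delta2)$ and $(y+\frac\delta2,\frac\delta2)$. Then the two edges cross. Different pairs are independent, so $q\le(1-c)^{n/6-O(\Lambda^4)}$.
\end{proof}

\section{Stability with High Probability}

\ThmStable*

We first show that robust guards also tolerate moving the vertices. The proof uses the cone between a point and a disk around its guard, as in~\cite{DFKM}. It also uses Kirszbraun's theorem~\cite{Kir}: a Lipschitz map from a subset of $\R^2$ to $\R^2$ extends to all of $\R^2$ with the same Lipschitz constant. The \emph{feature size} of a polygon is the least distance between a vertex and an edge not incident to it.

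\begin{lemma}[Moving the Vertices]\label{lem:wiggle}
Let $Q$ be a polygon with diameter at most $\Delta$ and feature size at least $\varphi$, and let $G$ be $s$-robust for $Q$. Let $Q'$ be a polygon obtained by moving each vertex of $Q$ by at most $\eta=s\varphi/(40\Delta)$. Then $G$ is $s/2$-robust for $Q'$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is non-empty, so $s,\varphi\le\Delta$. Interpolate the displacements of the vertices linearly along the edges, to get $\psi:\partial Q\to\disk(\eta)$. We claim that $\psi$ is $\kappa$-Lipschitz with $\kappa=2\eta/\varphi\le1/20$. This is clear for two points on the same edge or on disjoint edges. Otherwise the points are $y=v+\mu(u-v)$ and $y'=v+\mu'(w-v)$ on edges $vu$ and $vw$, with $\mu\ge\mu'$ and $\mu>0$. Put $y^*=v+(\mu'/\mu)(w-v)$. Then
\[ |y-y'|=\mu|u-y^*|\ge\mu\varphi,\qquad|\psi(y)-\psi(y')|=\mu|\psi(u)-\psi(y^*)|\le2\mu\eta, \]
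which proves the claim.

Extend $\psi$ to the plane and compose it with the nearest-point projection onto $\disk(\eta)$. As $\kappa<1$, the map $\Psi=\mathrm{id}+\psi$ is a homeomorphism of the plane. It maps $\partial Q$ onto $\partial Q'$, and hence $Q$ onto $Q'$.

Move each guard $g$ to a point $g'$ with $|g'-g|\le s/2$. Since $\Psi^{-1}(g')\in g+\disk(s)\subseteq Q$, we have $g'\in Q'$. Let $x'=\Psi(x)$ be any point of $Q'$. There is a guard $g$ such that $x$ sees all of $g+\disk(s)$ in $Q$, for otherwise we could move every guard out of sight of $x$. We show that $g'$ sees $x'$.

Let $\mu\in[0,1]$, and define $y$ by $\Psi(y)=x'+\mu(g'-x')$. We have $|g'-x'|\le2\Delta$, so $|y-x|\le2\mu\Delta/(1-\kappa)\le4\mu\Delta$. Therefore $|\psi(y)-\psi(x)|\le4\mu\Delta\kappa=\mu s/5$. Now
\[ y-x=\mu\big(g'-x-\psi(x)\big)-\big(\psi(y)-\psi(x)\big)=\mu(g+e-x) \]
for a vector $e$ with $|e|\le s/2+\eta+s/5<s$. Thus $y$ lies on the segment from $x$ to $g+e$, which is contained in $Q$. Hence $\Psi(y)\in Q'$.
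\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Scale so that $L=1$, and put $N=(n\Lambda/p)^{C/10}$, so that $\rho=N^{-10}$. For large $C$, we claim that the following hold together with probability at least $1-p$.
\begin{itemize}
\item[(i)] $R\le N$, and all edges have length at least $1/N$.
\item[(ii)] Any two lines $\ell_i,\ell_j$ meet at an angle with sine at least $1/N$, and their common point has distance at least $1/N$ from every other line $\ell_k$.
\item[(iii)] $d\ge1/N$, for the breakpoints of Section~\ref{sec:any}.
\end{itemize}

To see this, associate three types of lines with each vertex $v$. The first are the lines through two other vertices. The second pass through a neighbor of $v$ and are parallel to an edge not incident to $v$. The third pass through a neighbor of $v$ and a point $\ell_i\cap\ell_j$, where the edges $i,j$ are not incident to $v$. This gives $O(n^3)$ pairs of a vertex and a line. By Lemma~\ref{lem:strip} and Markov's inequality, with probability at least $1-p/2$ we have $R=O(n/p)$, and all these pairs are at distance at least $\sigma=\Omega(p\delta/n^3)$.

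The first type bounds the edge lengths from below by $\sigma$. The second bounds all sines from below by $\sigma/(2R)$. Now take three edges $i,j,k$ and the triangle formed by their lines. If the edges form a cycle, its altitudes are at least $\sigma$. Otherwise one of them, say edge $k$, has an endpoint $v$ that is not an endpoint of the other two. Let $u$ be its other endpoint, and let $z=\ell_i\cap\ell_j$. One of the edges $i,j$ is not incident to $u$, so $|z-u|\ge\sigma$. The third type gives
\[ \dist(z,\ell_k)=\frac{|z-u|}{|v-u|}\,\dist(v,\text{line }uz)\ge\frac{\sigma^2}{2R}. \]
By the law of sines, the other two altitudes are at least $\sigma^3/(4R^2)$. This proves (i) and (ii). Finally, (iii) follows from \eqref{eq:d} and \eqref{eq:h}, at the cost of a further probability $p/2$.

Assume (i)--(iii), and put $s=N^{-3}$. Let $X'$ arise from $X$ by moving each vertex by at most $\rho$. For $|t|\le s$, let $Q_t$ and $Q'_t$ be the galleries at parameter $t$ on the inflation lines of $X$ and $X'$.

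Passing from $X$ to $X'$ changes each $\theta_i$ by $O(\rho N)$ and each $a_i$ by $O(\rho N^2)$. The vertices of the line arrangement have norm $O(N^2)$, so for fixed $t$ they move by $O(\rho N^4)=O(N^{-6})$. Varying $t$ moves them by $O(sN)=O(N^{-2})$. Both amounts are far below $1/N$.

By (ii), all these arrangements are simple and have the same combinatorial type. So $(Q_t)$ and $(Q'_t)$ are inflations of polygons with diameter at most $3N$ and feature size at least $1/(2N)$. Corresponding vertices of $Q_t$ and $Q'_t$ are $O(N^{-6})$ apart, whereas Lemma~\ref{lem:wiggle} allows $N^{-5}/240$. Thus that lemma applies to $Q_t$ and $Q'_t$ in both directions.

By (iii), $Q_{-s}$ and $Q_s$ have the same optimum $k$. Let $G$ be an optimal guard set of $Q_{-s}$. It is $s$-robust for $Q_0$, and hence $s/2$-robust for $Q'_0=Q(X')$. Conversely, any guard set of $Q'_0$ is $s$-robust for $Q'_s$, so it guards $Q_s$ and has at least $k$ points. Therefore $G$ is optimal for $Q(X')$. It remains so when its points move by $\rho\le s/2$.
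\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Let $X'$ be the discrete outcome. Obtain $X$ by adding to each vertex a further independent uniform vector from $[-\frac{\delta}{2K},\frac{\delta}{2K}]^2$. The vertices of $X$ are independent and uniform in squares of side between $2\delta$ and $3\delta$, so Theorem~\ref{thm:stable} applies to $X$. Since $\delta/K\le\rho$, with probability at least $1-p$ the gallery $Q(X')$ has a $\rho$-robust optimal guard set. Now use Lemma~\ref{lem:round}.
\end{proof}

\section{Lower Bounds}

\ThmLower*

Scale so that $\delta=1$ and $L=\Lambda$. A \emph{trap} for a region $Q$ is a set that contains a guard from every optimal guard set of $Q$.

\begin{lemma}[Counting]\label{lem:count}
Suppose $Q$ has a trap of area at most $A$, and let $z$ be uniform in $[0,L/2]^2$. For every encoding, $\E\,B(Q+z)\ge\log(L^2/A)-O(1)$.
\end{lemma}
\begin{proof}
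Fewer than $2^{b+1}$ points have a code of length at most $b$. Each lies in the translated trap with probability at most $4A/L^2$. So $\Pr[B(Q+z)\le b]\le2^{b+3}A/L^2$, and summing over $b$ gives the claim.
\end{proof}

Perturbation commutes with translation. It therefore suffices to construct polygons of diameter at most $L/2$ whose perturbations have small traps. By averaging, some translate inside $[0,L]^2$ then satisfies the bound.

\begin{proof}[Proof for (a) and (b)]
Take $m=q^2$ \emph{centers} $10^4(i+k,i-k)$ with $0\le i,k<q$, and number them $j=0,\dots,m-1$. The polygon is a union of rectangles.

For each $k$, a \emph{hallway} runs in direction $(1,1)$ through the centers with that value of $k$. In coordinates relative to any of them it is a piece of the strip $|x-y|\le100$. A \emph{spine} $|x+y|\le200$ runs through the centers with $i=0$. The hallways and the spine extend a distance of $2000$ past their first and last centers. At center $j$ we add four \emph{arms}. In coordinates relative to the center, these are the rectangle
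\[ [-20,1000]\times[t_j,10],\qquad t_j=j/m, \]
and its rotations by multiples of $90^\circ$.

The union $P$ is a simple polygon with at most $28m$ vertices and diameter $O(q)$. Its combinatorial structure does not change under Edge-Inflation by $t\le1$. In both models, $P_t$ is the union of the inflated rectangles, each of which is convex.

At center $j$, consider the boundary point $w=(999,t_j-t)$ of $P_t$ and its three rotations. The point $w$ is seen only from the half-plane $y\ge t_j-t$. A line of sight from $w$ stays in the arm while $x\ge300$. If it gets that far, its slope has absolute value at most $12/699$, and it leaves $P_t$ before reaching $x=-2000$. So the four points are seen only from within distance $3000$ of the center, and these neighborhoods are disjoint for different centers.

A single guard that sees all four points must lie in $[t_j-t,t-t_j]^2$. Thus the neighborhood needs one guard if $t\ge t_j$, and two if $t<t_j$. These numbers also suffice. In the first case, the center lies in all four inflated arms. In the second, each arm contains one of the points $\pm(5,-5)$. The same guards lie in the hallway, and in the spine if $i=0$.

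Consequently, whenever $t_j\le t$, an optimal guard set has exactly one guard in the neighborhood of center $j$, and this guard lies in the square above. For every $t\in[0,1]$ some $j$ satisfies $0\le t-t_j\le1/m$. This gives a trap of area at most $4/m^2$. Choose $m=\Theta(\min\{n,\Lambda^2\})$ and apply Lemma~\ref{lem:count}.
\end{proof}

In the next two examples every outcome is star-shaped. Its kernel, the intersection of the inner half-planes of its edges, is then a trap.

\begin{proof}[Proof for (c)]
Let $m\ge16$, and let $M=cm$ for a large constant $c$. Let $y_j$ and $z_j$ be the rotations by $2\pi j/m$ of $(M,-1-\frac1m)$ and $(2M,-1-\frac1m)$. Take the polygon $y_0z_0y_1z_1\cdots y_{m-1}z_{m-1}$.

Its edges have length $\Theta(M)$, and its angles satisfy $|\sin\alpha|=\Theta(1/m)$. An Edge-Perturbation therefore moves each vertex by $O(m)$ and collapses no edge. The origin lies to the left of the line $y_jz_j$ at distance $1+\frac1m$, and to the left of the line $z_jy_{j+1}$ at distance $\Theta(c)$. So every outcome winds once around the origin and has it strictly to the left of each edge. It is thus a star-shaped polygon.

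The shifted lines $y_jz_j$ have equally spaced normals. Their distances from the origin are independent and uniform in $[\frac1m,2+\frac1m]$. Split the normals into eight sectors of $45^\circ$, and pick the closest line in each sector. Let $\zeta$ be the largest of the eight distances. Then $\E\zeta=O(1/m)$, and the kernel lies in $\disk(\sqrt2\zeta)$. Lemma~\ref{lem:count} and Jensen's inequality give $\E B\ge2\log(m\Lambda)-O(1)$. Choose $m=\Theta(\min\{n,\Lambda\})$.
\end{proof}

\begin{proof}[Proof for (d)]
Let $M=L/10$. From the square $[-M,M]^2$ cut two thin triangles. One has base points $(-M,\pm5)$ and tip $(-10,0)$. The other has base points $(\pm5,-M)$ and tip $(0,-10)$. The result has ten vertices, and every Vertex-Perturbation of it is a polygon.

In any outcome, the inner half-planes of the two edges at the first tip meet in a wedge of angle $O(1/M)$. This wedge has its apex at the tip and contains the horizontal ray to the right. The second tip likewise gives a wedge around the upward ray. The two rays cross in a point of $[-1,1]^2$, which also lies in all other inner half-planes. So the kernel is non-empty. It lies in both wedges and therefore has diameter $O(1/M)$. Lemma~\ref{lem:count} gives $\E B\ge4\log\Lambda-O(1)$.
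\end{proof}

\begin{proof}[Proof for arbitrary magnitude]
In view of (d), it suffices to prove $\E B\ge\frac1{10}\log n-O(1)$ for large $n$. Let $P$ be a simple $n$-gon inside $\disk(1/(10n))$. The perturbed vertices are within $1/10$ in $\TV$ of $n$ independent uniform points in $\disk(1)$, so consider such points.

An inscribed regular polygon with $q=\lceil n^{1/4}\rceil$ sides cuts off $q$ disjoint caps, each of area $\Omega(n^{-3/4})$. With probability $1-o(1)$ all caps are occupied, and then the convex hull has at least $q$ vertices. Condition on such a point set. The cyclic order of the points is still uniformly random.

We reveal part of this order in $\lfloor q/3\rfloor$ rounds. In each round, pick a hull vertex $v$ that has not been touched, and reveal its predecessor and successor. Contract the revealed path to a single item, so that the cyclic order of the items stays uniform.

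At least $n/2$ other points are untouched, and they lie in an angle of at most $\pi$ at $v$. Split this angle into $\lceil n^{1/5}\rceil$ equal sectors. By convexity, $\Omega(n^{2-1/5})$ pairs of untouched points share a sector, and each pair gives a left turn at $v$ in one of its two orders. So each round yields, with conditional probability $\Omega(n^{-1/5})$, a left turn whose edges enclose an angle $O(n^{-1/5})$. With probability $1-o(1)$ some round succeeds.

Near such a hull vertex, the winding number is $1$ between the two edges and $0$ elsewhere. The guard that sees the vertex must lie in this wedge, so there is a trap of area $O(n^{-1/5})$. For the perturbation of $P$ this happens with probability at least $1/2$, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\section{Discussion of Perturbation Models}

The lower bounds separate the models. For a fixed number of vertices, Vertex-Perturbation needs twice as many bits as the other three. The reason is that it can move the tip of a thin wall while leaving the wall thin. Sharp angles thus have a price, but the noise caps it at an extra $2\log\Lambda+O(\log n)$ bits, however small $\beta$ is.

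The positive winding rule in Theorem~\ref{thm:any} cannot be replaced by the even-odd rule or the non-zero rule. Under those rules, a quadrilateral that crosses itself gives two triangles that meet in a point. That point is the only optimal guard, and almost surely it has no finite code.

\section{Open Problems and Conclusion}

The expected number of bits per guard is $\Theta(\log(L/\delta))$ for small perturbations, and $\Theta(\log(nL/\delta))$ for vertex noise of arbitrary magnitude. For the inflations only an additive constant is undetermined. In the other two models we do not know the second-order term.

\begin{question}
What is the right coefficient of $\log n$ for Edge-Perturbation and Vertex-Perturbation?
\end{question}

Corollary~\ref{cor:resample} becomes weak when non-crossing outcomes are exponentially rare.

\begin{question}
Conditioned on a Vertex-Perturbation being a polygon, do $O(\log(nL/\delta))$ bits per guard suffice in expectation, however unlikely that event is?
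\end{question}

Beier and V\"ocking~\cite{BV} analyze discrete optimization problems under independent noise whose densities are merely bounded. Such noise need not be smooth in our sense, so Lemma~\ref{lem:invariance} does not apply to it.

\begin{question}
Does a logarithmic bound hold for independent vertices with arbitrary bounded densities?
\end{question}

\end{document}
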